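\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\GS}{\mathfrak{S}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\veps}{\varepsilon}
\newcommand{\aalpha}{\underline{\alpha}}
\newcommand{\fml}{[\![\hbar]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
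\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dynkin diagram cohomology and fixed subspaces]
{Dynkin diagram cohomology and fixed subspaces of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite irreducible Coxeter group and $k$ a field of characteristic $0$. Rouquier and Toledano Laredo determined the Dynkin diagram cohomology of $kW$ by working out an explicit differential type by type, with a computer for five of the exceptional groups. We give a simpler proof of their result. We show that the contribution of the conjugacy class of $w$ is the sign--isotypic part of the homology of a subspace arrangement, the union of the fixed spaces of the irreducible parabolic subgroups containing $w$. In the classical types, this is a linear subspace or a union of half--spaces with a common boundary, and the answer can be read off the centraliser of $w$. The exceptional types are settled by hand.
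\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a finite irreducible Coxeter group of rank $n$, $V$ its reflection representation and $k$ a field of characteristic $0$. The Dynkin complex $CD(kW)$ was defined by Toledano Laredo \cite{TL}, and governs the deformations of quasi--Coxeter algebra structures on $kW$.

Its cohomology $HD(kW)$ is a sum of subspaces $HD_c$ labelled by the conjugacy classes of $W$. The main result of Rouquier and Toledano Laredo \cite{RTL} is the computation of this cohomology, together with the rigidity of these structures. Their proof has two steps. The first, which is short, replaces $CD(kW)$ by a smaller complex $HC$. The second, which takes up most of the work, computes the cohomology of $HC$. For the classical groups, one chooses bases, follows them with their signs through the inclusions of subdiagrams, and finds the kernel and image of the differential. For $\sfH_3,\sfH_4,\sfE_6,\sfE_7$ and $\sfE_8$, the matrices and their ranks are obtained with GAP. We know of no other proof.

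In this paper we keep the first step, which we reprove, and replace the second by a formula valid in all types. For $w\in c$, let $Y_w\subset V$ be the union of the fixed spaces of the irreducible parabolic subgroups containing $w$. Then
$$HD^p_c\simeq\widetilde H_{n-p-1}(Y_w\cap\IS;k)_\veps,$$
where $\IS$ is the unit sphere and the subscript denotes the part on which the centraliser of $w$ acts by the sign character. Apart from two classes in $\sfE_8$, we only need this formula when $Y_w\cap\IS$ is a sphere or the join of a sphere and a finite set. There are then no kernels or images to compute, and it only remains to evaluate a determinant on a centraliser. Types $\sfB$ and $\sfD$ are covered by a single argument. For the exceptional groups, we take from the standard tables the numbers of even and odd conjugacy classes of four groups, and the conjugacy of parabolic subgroups in type $\sfE$. The additional results of \cite{RTL} on infinite Coxeter groups are not considered here.

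Several of the ingredients have been used elsewhere. The action of $W$ on the Coxeter sphere underlies Solomon's formula for the sign character \cite{So}. The fixed spaces of irreducible parabolic subgroups form the minimal building set of De Concini and Procesi \cite{DCP}. The determinant condition we arrive at occurs, in codimension two, in Ram and Shepler's classification of graded Hecke algebras \cite{RS}. For symmetric groups, Davydov and Elbehiry \cite{DE} apply a reduction similar to that of \cite{RTL} to a different deformation complex.

The paper is organised as follows.

Section \ref{se:dynkin} fixes notation and recalls the Dynkin complex.

In Section \ref{se:arrangement}, we introduce $Y_w$, prove the above formula and evaluate it in the two cases just mentioned.

Section \ref{se:rigidity} deduces rigidity, along the lines of \cite{RTL}.

In Section \ref{se:finite}, we obtain the cohomology in each type, as well as the generating functions in types $\sfA$ and $\sfB$ and the stabilisation in the classical series.

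\section{Coxeter groups and the Dynkin complex}\label{se:dynkin}

\subsection{Parabolic subgroups \cite[Ch.~1]{Hu}}

Let $D$ be the Coxeter graph of $W$, with vertices $1,\ldots,n$ and simple reflections $s_1,\ldots,s_n$. We identify a set $B$ of vertices with the full subgraph it spans, and write $W_B$ for the subgroup it generates. Connected subgraphs are non--empty by convention.

The \emph{parabolic subgroups} are the conjugates of the $W_B$ or, equivalently, the pointwise stabilisers of subsets of $V$. The \emph{irreducible} ones are those with $B$ connected. For $w\in W$, the pointwise stabiliser $P_w$ of $V^w$ is the smallest parabolic subgroup containing $w$, and its fixed space is $V^w$. One says that $w$ is \emph{cuspidal} in $P$ if $P_w=P$.

\subsection{The Dynkin complex \cite[\S 5]{TL}}

Groups act on group algebras by conjugation. The space of Dynkin $p$--cochains is
$$CD^p=\bigoplus_{\substack{\aalpha\subseteq B\subseteq D\\ B\text{ connected},\ |\aalpha|=p}}(kW_B)^{W_{B\setminus\aalpha}}.$$
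For $a\in CD^p$ and $\aalpha=\{\alpha_1<\cdots<\alpha_{p+1}\}$, the differential is given by
\begin{equation}\label{eq:d}
(da)_{(B;\aalpha)}=\sum_{i=1}^{p+1}(-1)^{i-1}
\Bigl(a_{(B;\aalpha\setminus\alpha_i)}-\sum_{B'}a_{(B';\aalpha\setminus\alpha_i)}\Bigr),
\end{equation}
where $B'$ runs over the connected components of $B\setminus\alpha_i$ which contain $\aalpha\setminus\alpha_i$.

Write $k(X)$ for the vector space with basis $X$. Replacing $kW_B$ by $k(c\cap W_B)$, for a conjugacy class $c$ of $W$, defines a subcomplex $CD_c$, and $CD=\bigoplus_cCD_c$. We denote the cohomology of $CD_c$ by $HD_c$.

\subsection{Sign--coinvariants}

Let $\veps=\det_V$ be the sign character. For a subgroup $G\subseteq W$ and a $kG$--module $M$, let $M_\veps$ be the quotient of $M$ by the relations $gm=\veps(g)m$. The $\veps$--isotypic part of $M$ maps isomorphically onto $M_\veps$, so this functor is exact.

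We say that $w\in G$, or its class, is \emph{split} in $G$ if $\veps$ is trivial on $C_G(w)$. It is then split in every subgroup of $G$ which contains it. For a $G$--set $X$, the space $k(X)_\veps$ has one basis vector for each orbit whose stabilisers lie in $\Ker\veps$. In particular, representatives of the split classes give a basis of $(kG)_\veps$.

\section{The arrangement attached to a conjugacy class}\label{se:arrangement}

From now on, $c$ is a conjugacy class of $W$, $w\in c$ and $Z=C_W(w)$.

\subsection{Faces}

For any $B\subseteq D$, let $F_B$ be the intersection of the closed fundamental chamber with $V^{W_B}$. The cones $gF_B$, $g\in W$, are the \emph{faces}. The face $gF_B$ has codimension $|B|$, and its stabiliser, pointwise or setwise, is $gW_Bg^{-1}$.

If $Y$ is a union of faces, let $C^p(Y)$ have as basis the faces of codimension $p$ in $V$ which lie in $Y$, and set
$$\partial(gF_B)=\sum_{\alpha\notin B}(-1)^{\pos(\alpha,B\cup\alpha)}gF_{B\cup\alpha},$$
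where $\pos(\alpha,B')=i$ if $\alpha$ is the $i$th smallest element of $B'$. After multiplying $gF_B$ by $\prod_{\beta\in B}(-1)^\beta$, this is the usual boundary of a simplex with vertices indexed by $D\setminus B$. Therefore
\begin{equation}\label{eq:homology}
H^p(C(Y))\simeq\widetilde H_{n-p-1}(Y\cap\IS;k),
\end{equation}
equivariantly for the stabiliser of $Y$. If $Y$ is a linear subspace, this cohomology is a line in degree $\operatorname{codim}Y$, on which the stabiliser acts by $\det_Y$. This includes $Y=0$, since $\widetilde H_{-1}(\emptyset;k)=k$.

\subsection{The fixed space and the arrangement $Y_w$}

\begin{definition}
Let $Y_w=\bigcup_PV^P\subseteq V^w$, where $P$ runs over the irreducible parabolic subgroups containing $w$.
\end{definition}

Both $V^w$ and $Y_w$ are $Z$--stable unions of faces. Set
$$K^p_c=\bigoplus_{B\subseteq D,\ |B|=p}k(c\cap W_B)_\veps,$$
where $B$ need not be connected and coinvariants are taken under $W_B$. Define $K_c^p\to K_c^{p+1}$ as the sum of the maps induced by the inclusions $W_B\subset W_{B\cup\alpha}$, with signs $(-1)^{\pos(\alpha,B\cup\alpha)}$. Let $HC_c\subseteq K_c$ be the sum of the terms with $B$ connected.

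\begin{proposition}\label{pr:faces}
There is an isomorphism of complexes $C(V^w)_\veps\simeq K_c$, with coinvariants taken under $Z$. It restricts to an isomorphism $C(Y_w)_\veps\simeq HC_c$.
\end{proposition}

\begin{proof}
The complex of $W$--modules $\bigoplus_{x\in c}C(V^x)$ has as basis the pairs $(x,F)$ such that $x\in c$ fixes the face $F$. Sorting these pairs by $x$ and by $F$ in turn, we get
$$\Ind_Z^WC(V^w)\simeq\bigoplus_{x\in c}C(V^x)\simeq\bigoplus_{B\subseteq D}\Ind_{W_B}^Wk(c\cap W_B).$$
Taking $\veps$--coinvariants under $W$ proves the first claim.

By exactness, $C(Y_w)_\veps$ is identified with the span in $K_c$ of the pairs $(x,F_B)$ with $F_B\subseteq Y_x$. This inclusion holds if and only if $x$ lies in an irreducible parabolic subgroup contained in $W_B$, that is, in $W_{B'}$ for some connected component $B'$ of $B$. For $B$ connected, this is true of every $x\in c\cap W_B$. If $B$ has a second component, any simple reflection from it fixes $(x,F_B)$, so this pair is zero in $K_c$.
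\end{proof}

\subsection{Comparison with the Dynkin complex}

The next result and its proof come from \cite[\S\S3--5]{RTL}, where isotypic parts are used instead of coinvariants. Let $\phi:CD_c\to HC_c$ send $a$ to the family of the classes of its components $a_{(B;B)}$.

\begin{proposition}\label{pr:qis}
The map $\phi$ is a quasi--isomorphism.
\end{proposition}

\begin{proof}
Take $\aalpha=B$ in \eqref{eq:d}. The term $a_{(B;B\setminus\alpha_i)}$ is fixed by $s_{\alpha_i}$, so it vanishes in $(kW_B)_\veps$. What remains is the sum of the $(-1)^ia_{(B\setminus\alpha_i;B\setminus\alpha_i)}$ with $B\setminus\alpha_i$ connected. Thus $\phi$ is a morphism of complexes.

Filter both sides by $|B|$, and put $M=k(c\cap W_B)$. The summand indexed by $B$ in the graded complex of $CD_c$ has terms $\bigoplus_{|\aalpha|=p}M^{W_{B\setminus\aalpha}}$. It is obtained by applying the exact functor $\Hom_{W_B}(-,M)$ to the augmented chain complex of the Coxeter sphere of $W_B$, whose simplices are the cosets of the subgroups $W_{B\setminus\aalpha}$. Its only cohomology is therefore in degree $|B|$, and equals
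$$M\Big/\sum_{\alpha\in B}M^{s_\alpha}=M\Big/\sum_{\alpha\in B}(1+s_\alpha)M=M_\veps.$$
Hence $\phi$ is a quasi--isomorphism on the graded complexes. As the filtration is finite, the result follows.
\end{proof}

Combining the two propositions with \eqref{eq:homology} gives

\begin{theorem}\label{th:main}
For any $p$, we have $HD^p_c\simeq\widetilde H_{n-p-1}(Y_w\cap\IS;k)_\veps$, with coinvariants taken under $C_W(w)$.
\end{theorem}

\begin{remark}
A cellular interpretation of $HC$ is asked for in \cite[\S5.1]{RTL}. Proposition \ref{pr:faces} provides an equivariant one, with coefficients twisted by $\veps$.
\end{remark}

\subsection{Subspaces and half--spaces}

Let $U\subseteq V$ be a $Z$--stable subspace and $Z_U$ the image of $Z$ in $O(U)$. Call a subgroup of $O(U)$ \emph{even} if it lies in $SO(U)$.

\begin{corollary}\label{co:shapes}\hfill
\begin{enumerate}
\item[(i)] If $Y_w=U^\perp$, then $HD_c$ is a line in degree $\dim U$ if $Z_U$ is even, and is zero otherwise.
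\item[(ii)] Assume that $Y_w=\bigcup_{u\in R}(U^\perp+\IR_{\geq0}u)$, where $R\subset U$ is a non--empty, finite, $Z$--stable set of non--zero vectors of equal length. Then $HD_c$ is concentrated in degree $\dim U-1$. Its dimension is the number of $Z_U$--orbits in $R$ with even stabilisers, less one if $Z_U$ is even.
\item[(iii)] If $P_w$ is irreducible, then \emph{(i)} applies with $U=(V^w)^\perp$. If moreover $-1$ is not an eigenvalue of $w$, then $Z_U$ is even.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\veps=\det_U\cdot\det_{U^\perp}$ on $Z$, (i) is immediate. In (ii), $Y_w\cap\IS$ is the join of the sphere of $U^\perp$ with a copy of $R$. Its reduced homology is $\det_{U^\perp}\otimes\Ker(k(R)\to k)$, in degree $\dim U^\perp$, and the stated number is the multiplicity of $\det_U$ in this kernel. In (iii), $Y_w=V^w$ by definition. If $w$ has neither of the eigenvalues $\pm1$ on $U$, then $(wx,y)-(x,wy)$ is a $Z$--invariant symplectic form on $U$, so $Z_U$ is even.
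\end{proof}

\subsection{Admissible elements}

Call $w$ \emph{admissible} if it is split in some irreducible parabolic subgroup. Otherwise $HC_c=0$, and hence $HD_c=0$.

\begin{lemma}\label{le:even}
If $w$ is admissible, then $w\neq1$, $w$ is split in $P_w$, and every irreducible factor of $P_w$ has even rank.
\end{lemma}

\begin{proof}
The first two claims are clear. The component of $w$ in a factor of rank $r$ has no non--zero fixed vector in the reflection representation of that factor, so its determinant is $(-1)^r$. It commutes with $w$, so $r$ is even.
\end{proof}

\section{Rigidity of quasi--Coxeter algebra structures}\label{se:rigidity}

\subsection{Deformations \cite[\S\S3 and 5]{TL}}

Fix elements $S_i\in kW_{\{i\}}\fml$ equal to $s_i$ mod $\hbar$. A quasi--Coxeter algebra structure on $kW\fml$ with local monodromies $S_i$ is given by invertible associators $\Phi_{(B;i,j)}\in(kW_B)^{W_{B\setminus\{i,j\}}}\fml$, for $B$ connected and $i\neq j\in B$. The only axiom we use directly is that, for $B=\{i,j\}$, the elements $\Ad(\Phi_{(B;i,j)})(S_i)$ and $S_j$ satisfy the braid relation of $s_i$ and $s_j$.

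Let $\Phi,\Phi'$ be two such structures, equal to $1$ mod $\hbar$, such that $\Phi'=\Phi+\hbar^N\varphi$ mod $\hbar^{N+1}$ with $N\geq1$. By \cite[Thm.~5.22]{TL}, $\varphi$ is a Dynkin $2$--cocycle and, if it is a coboundary, a twist equal to $1$ mod $\hbar^N$ makes the two structures agree mod $\hbar^{N+1}$. Twisting does not change $S_i$, because $kW_{\{i\}}$ is commutative.

\subsection{Rigidity}

The following argument is that of \cite[\S6.3]{RTL}, with the linearisation written out.

\begin{theorem}
Any two quasi--Coxeter algebra structures on $kW\fml$ with local monodromies $S_i$ and associators equal to $1$ mod $\hbar$ are isomorphic.
\end{theorem}

\begin{proof}
Let $\varphi$ be as above and $B=\{i,j\}$ connected. Write $s=s_i$, $t=s_j$, $f=\varphi_{(B;i,j)}$, and let $m$ be the order of $st$. Subtracting the two braid relations shows that $t$ and $s'=s+\eta[f,s]$ satisfy the braid relation over $k[\eta]/(\eta^2)$. Both are involutions, and $s't=(1+\eta(f-sfs))st$. Therefore
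$$1=(s't)^m=1+\eta\sum_{r=0}^{m-1}\Ad(st)^r(f-sfs)=1+\eta\sum_{g\in W_B}\veps(g)\,gfg^{-1}.$$
So $f$ vanishes in $(kW_B)_\veps$, that is, $\phi(\varphi)=0$. By Proposition \ref{pr:qis}, $\varphi$ is a coboundary. We conclude by induction on $N$, the product of the successive twists being $\hbar$--adically convergent.
\end{proof}

\section{The cohomology in each type}\label{se:finite}

\subsection{Rank 2}

Let $W$ be of type $\sfI_2(m)$, $m\geq3$; this includes $\sfG_2$. The admissible elements are the rotations other than $\pm1$, and Corollary \ref{co:shapes}(iii) applies to each of them. Counting their classes, we get

\begin{theorem}
In type $\sfI_2(m)$, $HD(kW)$ is concentrated in degree $2$ and has dimension $\lfloor(m-1)/2\rfloor$.
\end{theorem}

\subsection{Split classes of the classical groups}

Realise $W(\sfB_m)$ as the group of signed permutations of the basis $e_1,\ldots,e_m$ of $\IR^m$. The \emph{cycle type} $(\lambda,\mu)$ of an element lists the lengths of its positive and its negative cycles, and determines its class. Let $\pi$ be the sign of the underlying permutation and $\delta$ the product of the signs. Then $\veps=\pi\delta$ and $W(\sfD_m)=\Ker\delta$. The following lists can also be found in \cite[\S8]{RTL}.

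\begin{lemma}\label{le:split}
An element of cycle type $(\lambda,\mu)$ of the group in question is split
\begin{enumerate}
\item[(i)] in $\GS_m$ if and only if $\lambda$ has distinct odd parts;
\item[(ii)] in $W(\sfB_m)$ if and only if $\lambda=\emptyset$ and $\mu$ has even parts;
\item[(iii)] in $W(\sfD_m)$ if and only if either it is split in $W(\sfB_m)$, or each of $\lambda,\mu$ has distinct odd parts.
\end{enumerate}
\end{lemma}

\begin{proof}
The centraliser $C$ in $W(\sfB_m)$ is generated by the following elements, where $l$ is the length of the cycles involved.
\begin{center}
\begin{tabular}{|l|cc|}
\hline
&$\pi$&$\delta$\\
\hline
a positive cycle&$(-1)^{l-1}$&$1$\\
$-1$ on the support of a positive cycle&$1$&$(-1)^l$\\
a negative cycle&$(-1)^{l-1}$&$-1$\\
an involution exchanging two cycles of the same type&$(-1)^l$&$1$\\
\hline
\end{tabular}
\end{center}
This gives (ii), and the first and last rows give (i). Finally, $\pi$ is trivial on $C\cap\Ker\delta$ if and only if $\pi|_C=\delta|_C$ or $\pi|_C=1$. These are the two cases of (iii).
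\end{proof}

For $w\neq1$ in a classical group, let $M=\{i\mid we_i\neq e_i\}$ be its support and $m=|M|$. The \emph{reduced type} of $w$ is the cycle type of its restriction to $\IR^M$. It is obtained by removing the parts $1$ from $\lambda$.

\subsection{Type $\sfA_n$}

\begin{theorem}\label{th:A}
Let $W=\GS_{n+1}$. If the reduced type of $w$ is a non--empty partition $\lambda$ with distinct odd parts, $HD_c$ is a line in degree $|\lambda|-1$. Otherwise $HD_c=0$.
\end{theorem}

\begin{proof}
We may assume $w\neq1$. The irreducible parabolic subgroups are the $\GS_I$ with $|I|\geq2$, and $\GS_M$ is the smallest one containing $w$. Hence $Y_w=U^\perp$, where $U$ is the reflection representation of $\GS_M$, and $Z_U=C_{\GS_M}(w)$. Apply Corollary \ref{co:shapes}(i) and Lemma \ref{le:split}(i).
\end{proof}

\subsection{Types $\sfB_n$ and $\sfD_n$}

\begin{theorem}\label{th:BD}
Let $W$ be of type $\sfB_n$, $n\geq2$, or $\sfD_n$, $n\geq3$, and let $w\in W$ have reduced type $(\lambda,\mu)$. Then $HD_c$ is a line in the following cases, and is zero otherwise.
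\begin{enumerate}
\item[(a)] $\mu=\emptyset$, and $\lambda\neq\emptyset$ has distinct odd parts. The degree is $|\lambda|-1$.
\item[(b)] $\lambda=\emptyset$, and $\mu\neq\emptyset$ has even parts. The degree is $|\mu|$.
\item[(c)] $W$ is of type $\sfD_n$, $|\lambda|+|\mu|=n$, $\mu\neq\emptyset$, and each of $\lambda,\mu$ has distinct odd parts. The degree is $n$.
\end{enumerate}
\end{theorem}

In type $\sfD_n$, the number of parts of $\mu$ is of course even. Each of the types listed is then a single class, since the centraliser in $W(\sfB_n)$ is not contained in $\Ker\delta$.

\begin{proof}
By Lemma \ref{le:even} we may assume that $w\neq1$, and that $m\geq3$ in type $\sfD$. The irreducible parabolic subgroups are of two kinds.
\begin{itemize}
\item The group of all elements of $W$ supported in a non--empty set $I$, with $|I|\geq3$ in type $\sfD$. Its fixed space is $\{x\mid x_I=0\}$.
\item The group of the elements supported in $I$ which fix a vector $u\in\{\pm1\}^I$, with $|I|\geq2$. It is a copy of $\GS_I$, with fixed space $\{x\mid x_I\in\IR u\}$.
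\end{itemize}
If such a subgroup contains $w$, then $I\supseteq M$, and replacing $I$ by $M$ gives a smaller one which still contains $w$. Thus, with $U=\IR^M$,
$$Y_w=U^\perp\cup\bigcup_{u\in R}(U^\perp+\IR_{\geq0}u),\qquad R=\{u\in\{\pm1\}^M\mid wu=u\}.$$
If $W$ is of type $\sfD_n$ and $m=n$, then $Z_U=Z$. In all other cases $Z_U$ is the full centraliser of $w|_U$ in $W(\sfB_m)$, since in type $\sfD$ a sign change outside $M$ can be used to correct $\delta$.

If $\mu\neq\emptyset$, then $R$ is empty. Corollary \ref{co:shapes}(i) and Lemma \ref{le:split} give (b) and (c).

If $\mu=\emptyset$, then $R$ is non--empty and the sign changes on the cycles of $w$ permute it transitively. We apply Corollary \ref{co:shapes}(ii). The stabiliser of $u\in R$ is the centraliser of $w$ in a copy of $\GS_m$, so $HD_c=0$ unless $\lambda$ has distinct odd parts. Assume that it has. The centraliser in $W(\sfB_m)$ has one orbit in $R$ and is not even. The centraliser in $W(\sfD_m)$ is even, has index two in the former and contains the stabilisers, so it has two orbits. The dimension is accordingly $1-0$ or $2-1$, which gives (a).
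\end{proof}

\begin{remark}
In the arXiv version of \cite{RTL}, the formula for $HD^n$ in the theorem which closes \S8.4 omits the classes (b) and allows $\mu=\emptyset$ in (c). The proposition preceding that theorem agrees with the statement above.
\end{remark}

\subsection{Generating functions}

Let $\chi^{\sfA}$ and $\chi^{\sfB}$ be the sums of $q^nt^p\dim HD^p(kW)$ over all $p$ and all $W$ of type $\sfA_n$, $n\geq1$, and $\sfB_n$, $n\geq2$, respectively. A partition of $m>0$ into distinct odd parts at least $3$ contributes $q^nt^{m-1}$ for each $n\geq m-1$ in type $\sfA$, and for each $n\geq m$ in type $\sfB$. A partition of $m>0$ into even parts contributes $q^nt^m$ for each $n\geq m$ in type $\sfB$. This proves

\begin{corollary}
\begin{align*}
\chi^{\sfA}&=\frac{\prod_{d\geq1}(1+(qt)^{2d+1})-1}{(1-q)qt},\\
\chi^{\sfB}&=q\chi^{\sfA}+\frac{\prod_{d\geq1}(1-(qt)^{2d})^{-1}-1}{1-q}.
\end{align*}
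\end{corollary}

\subsection{Stabilisation}

Let $W$ be classical, $D'\subset D$ a connected subgraph of the same series and of rank $r<n$, and $W'=W_{D'}$. The restriction $CD(kW)\to CD(kW')$ discards the components with $B\not\subseteq D'$. It corresponds under $\phi$ to the same operation on $HC$.

\begin{proposition}
The restriction $HD^p(kW)\to HD^p(kW')$ is an isomorphism for $p<r$, and also for $p=r$ in type $\sfA$.
\end{proposition}

\begin{proof}
In this range, the same reduced types contribute a line to both sides. Let $w\in W'$ have one of these types, and take $U$ as in the proofs above. Since $C^{p-1}(Y_w)=0$, there are no coboundaries in $HC_c^p$ or in its restriction. A generator of $HD_c^p$ is an $\veps$--isotypic cycle $z\in C^p(Y_w)$. It is a multiple of the fundamental chain of $U^\perp$, or a combination of those of the half--spaces $U^\perp+\IR_{\geq0}u$. As $F_{D'}\subseteq U^\perp$, the cycle $z$ involves a face containing $F_{D'}$, which has the form $gF_B$ with $B\subseteq D'$. The $B$--component of $z$ in $HC_c$ is therefore non--zero, and so is the restriction of $z$.
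\end{proof}

The range $p\leq r$ given in \cite[\S8.5]{RTL} is too large in general, since $HD^2$ has dimension $1$ for $\sfB_2$ and $2$ for $\sfB_3$.

\subsection{Exceptional groups}

Let $W$ be of type $\sfE_6,\sfE_7,\sfE_8,\sfF_4,\sfH_3$ or $\sfH_4$.

\subsubsection{}

We use the following standard facts; see \cite{Bo}, \cite{Ca} and the appendix of \cite{GP}.
\begin{enumerate}
\item[(F1)] The groups of types $\sfB_3$, $\sfH_3$ and $\sfE_7$ contain $-1$, and so have no split elements. The automorphism group of the root system $\sfE_6$ is $\pm W(\sfE_6)$.
\item[(F2)] In type $\sfE$, parabolic subgroups of the same type are conjugate, except for the types $3\sfA_1$, $\sfA_3+\sfA_1$ and $\sfA_5$ in $\sfE_7$.
\item[(F3)] The numbers of classes with $\veps=1$ and $\veps=-1$ are $(15,10)$ for $\sfF_4$ and $\sfE_6$, $(25,9)$ for $\sfH_4$, and $(65,47)$ for $\sfE_8$.
\end{enumerate}

The number of split classes is the multiplicity of $\veps$ in $\mathbb CW=\bigoplus_E\operatorname{End}(E)$, that is, the number of irreducible modules $E$ with $E\otimes\veps\simeq E$. This is the trace of multiplication by $\veps$ on class functions, hence the difference of the two numbers in (F3). It equals $5$ for $\sfF_4$ and $\sfE_6$, $16$ for $\sfH_4$ and $18$ for $\sfE_8$.

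If $w$ is admissible and not cuspidal in $W$, Lemma \ref{le:even} and the shape of $D$ show that either $P_w$ is irreducible of rank $2$, or $W$ is of type $\sfE$ and $P_w$ has one of the types
$$\sfA_4,\quad\sfA_6,\quad\sfD_4,\quad\sfD_6,\quad\sfE_6,\quad2\sfA_2,\quad\sfA_4+\sfA_2,\quad\sfD_4+\sfA_2.$$

\subsubsection{}

\begin{lemma}\label{le:noncuspidal}
All split classes of $W$ are cuspidal, except for exactly one class in $\sfE_6$ and one in $\sfE_8$. For these, $P_w$ has type $\sfD_4$ and $\sfD_4+\sfA_2$ respectively, and the $\sfD_4$--component of $w$ has cycle type $(\emptyset,(3,1))$.
\end{lemma}

\begin{proof}
Let $w$ be split and not cuspidal. By (F1), it lies in no parabolic subgroup of type $\sfB_3$, $\sfH_3$ or $\sfE_7$. This rules out $\sfF_4$, $\sfH_3$ and $\sfE_7$. It also rules out $\sfH_4$, whose two standard subgroups of type $\sfA_2$ are conjugate within $\sfA_3$. In $\sfE_8$, by (F2), it leaves only the type $\sfD_4+\sfA_2$. In $\sfE_6$, parabolic subgroups of type $\sfA_2$, $2\sfA_2$ or $\sfA_4$ commute with a reflection, which leaves only $\sfD_4$.

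In both remaining cases, $D$ has a unique subgraph $J$ of the given type, and $|J|=n-2$. The group $W_J$ has three cuspidal classes, with $\mu=(1,1,1,1)$, $(2,2)$ or $(3,1)$ in the factor $\sfD_4$, and they have distinct characteristic polynomials. The two subgraphs with $n-1$ vertices containing $J$ are both of type $\sfD_5$ in $\sfE_6$, and of types $\sfD_7$ and $\sfD_5+\sfA_2$ in $\sfE_8$. By Lemma \ref{le:split}, the first two classes are split in neither of these subgroups, and the third is split in both.

Let $w$ belong to the third class. Then $\dim K_c^{n-2}=1$ and $\dim K_c^{n-1}\geq2$. Since $V^w$ is a plane, $K_c\simeq C(V^w)_\veps$ is exact in degree $n-1$. Hence $K_c^n\neq0$, which means that $w$ is split in $W$.
\end{proof}

\subsubsection{}

\begin{theorem}
The dimensions of $HD^p(kW)$ are as follows, and are zero in all other degrees.
\begin{center}
\upshape
\begin{tabular}{|c|ccccccc|}
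\hline
$p$&2&3&4&5&6&7&8\\
\hline
$\sfE_6$&1&0&2&0&4&&\\
$\sfE_7$&1&0&2&0&7&0&\\
$\sfE_8$&1&0&2&0&6&1&17\\
$\sfF_4$&3&0&5&&&&\\
$\sfH_3$&3&0&&&&&\\
$\sfH_4$&3&0&16&&&&\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
We sort the admissible elements $w$ according to $P_w$.

\smallskip\noindent\emph{The case $P_w=W$.} By Corollary \ref{co:shapes}(i), each split cuspidal class gives a line in degree $n$. By Lemma \ref{le:noncuspidal}, their numbers are $5-1$, $0$, $18-1$, $5$, $0$ and $16$, in the order of the rows.

\smallskip\noindent\emph{The case where $P_w$ is proper and irreducible.} Put $U=(V^w)^\perp$. The class gives a line in degree $\dim U$ if $Z_U$ is even, and nothing otherwise. As $w$ is split and cuspidal in $P_w$, Lemma \ref{le:split} leaves three possibilities.
\begin{itemize}
\item The element $w$ is a rotation other than $\pm1$ in rank $2$, a Coxeter element of $\sfA_4$ or $\sfA_6$, or has $\mu=(2,2)$ in $\sfD_4$ or $\mu=(4,2)$ in $\sfD_6$. It has no eigenvalue $-1$, so $Z_U$ is even.
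\item It has $\mu=(3,1)$ in $\sfD_4$, or $\mu=(5,1)$ in $\sfD_6\subset\sfE_8$. Then $P_w$ is of type $\sfD_m$ and lies in a parabolic subgroup of type $\sfD_{m+1}$. So $Z_U$ contains the centraliser of $w$ in $W(\sfB_m)$, and is not even.
\item It has $\mu=(5,1)$ in $\sfD_6\subset\sfE_7$, or lies in one of the four split cuspidal classes of $\sfE_6$. The normaliser of $P_w$ then acts on $U$ through $\pm P_w$. For $\sfE_6$ this follows from (F1), and for $\sfD_6$ it holds because $V^w$ is a line and $-1\in W$. As $\dim U=6$, the group $Z_U$ is even. Moreover, the four classes remain distinct in $W$.
\end{itemize}
By (F2), we obtain in type $\sfE$ one class in degree $2$ and two in degree $4$. In degree $6$, we obtain $2+4$ classes for $\sfE_8$ and $2+4+1$ for $\sfE_7$. In $\sfF_4$ we obtain three classes in degree $2$: the rotations of order $4$ in $\sfB_2$, and those of order $3$ in the long and in the short $\sfA_2$. In $\sfH_3$ and $\sfH_4$ we also obtain three, the rotations by $2\pi/3$, $2\pi/5$ and $4\pi/5$.

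\smallskip\noindent\emph{The case where $P_w$ is reducible.} Then $W$ is of type $\sfE$. Let $x\in c$ be split in $W_B$, with $B$ connected. Suppose first that $B$ is of type $\sfA$ or $\sfD$, so that $|B|\leq7$, and let $x$ have cycle type $(\lambda,\mu)$. By Lemma \ref{le:split}, $\mu$ is empty or $|\mu|\geq4$. The factors of $P_x$ then correspond to the parts of $\lambda$ larger than $1$, and to $\mu$ if it is non--empty. The same lemma shows that there are several factors only for $(5,3)$ in $\sfA_7$ and $((3),(3,1))$ in $\sfD_7$. If instead $B$ is of type $\sfE$, then by Lemma \ref{le:noncuspidal} it is $\sfE_8$, and $x$ is conjugate to the second of these elements.

Thus $W$ is of type $\sfE_8$, whose graph contains one $\sfA_7$ and one $\sfD_7$, and there are two classes to consider. For the first, $HC_c$ is a line in degree $7$. For the second, $HC_c$ consists of two lines in degrees $7$ and $8$, both spanned by $x$, and the differential $x\mapsto\pm x$ is an isomorphism. This accounts for the last entry of the table.
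\end{proof}

\end{document}
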